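\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Magnetization Plateaus of the Quantum Antiferromagnetic Spin-1 Chain with Single-ion Anisotropy: Unit Fractions and a Devil's Staircase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The antiferromagnetic spin-1 Ising chain with exchange $J$ and single-ion anisotropy $D>0$ has $2S+1=3$ magnetization plateaus, at $m=0$, $1/2$ and $1$. We add a transverse exchange $t$ of arbitrary strength and treat the resulting quantum chain rigorously for all $D\ge J$. If $t$ acts on every bond, a plateau is possible only at $m=0$ or at a unit fraction $m=1/q$. In particular there is none between $1/2$ and saturation. If $t$ acts on every second bond, then for every $t>0$ there is a plateau at each rational $m$ in $[0,1/2]$, and the plateaus above $1/2$ are exactly $m=(q+1)/2q$. For $t\ge J$ the lower half of this curve is a complete devil's staircase.
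\end{abstract}

\maketitle

Antiferromagnetic spin chains have been a central subject of magnetism since Haldane~\cite{haldane} argued that the Heisenberg chain is gapped for integer spin. In a magnetic field a gap may also open at nonzero magnetization, and the zero-temperature magnetization curve then has a plateau. Oshikawa, Yamanaka and Affleck (OYA)~\cite{oya} extended the Lieb-Schultz-Mattis argument~\cite{lsm} to this situation. Their condition is that $p(S-m)$ be an integer, for magnetization $m$ per site and a ground state of period $p$. Translation symmetry can break spontaneously, so $p$ is not known beforehand and the condition allows every rational $m$.

For spin 1, a plateau at half saturation was measured in nickel compounds by Narumi et al.~\cite{narumi}. Chen et al.~\cite{chen} found $2S+1$ plateaus in simulations of the Ising chain with single-ion anisotropy. Ayd\i ner and Aky\"uz~\cite{aa} obtained the three spin-1 plateaus and their phase diagram from the transfer matrix, and proposed the Ising chain as a substitute for the quantum one. The classical calculation was later extended to higher spin~\cite{higher} and to modulated and disordered chains~\cite{branco}. For the quantum XXZ chain with single-ion anisotropy, Sengupta and Batista~\cite{sb} derived effective models near the Ising limit and performed quantum Monte Carlo simulations. Peters et al.~\cite{peters} used the density matrix renormalization group, and Sakai et al.~\cite{sakai} located the $m=1/2$ plateau by level spectroscopy. Such methods cannot exclude narrow plateaus of long period. Infinite families of these are known in other systems: Ising chains with convex interactions of infinite range~\cite{bak}, the Falicov-Kimball chain at strong coupling~\cite{fk}, and the frustrated dimer-plaquette chain, where Schulenburg and Richter~\cite{sr} found an infinite sequence.

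In this paper we ask which plateaus the chain of Ref.~\cite{aa} can have once it is made quantum. For the XXZ chain with $D\ge J$ we exclude all the fractions allowed by OYA except $0$ and $1/q$. For the chain with alternating Ising and XXZ bonds, a spin-1 version of the Heisenberg-Ising chain of Ref.~\cite{lsm}, we prove that nearest-neighbor exchange alone produces a devil's staircase. Neither proof uses a small parameter, and we know of no earlier proof of either statement.

The Hamiltonian, on a ring of even length $L$, is
\begin{equation}
H=\sum_{i=1}^{L}\left[JS_i^zS_{i+1}^z+D(S_i^z)^2+t_i\left(S_i^xS_{i+1}^x+S_i^yS_{i+1}^y\right)\right],\qquad D\ge J>0,
\label{H}
\end{equation}
and the field adds $-h\sum_iS_i^z$. The \emph{uniform chain} has $t_i=t>0$. The \emph{alternating chain} has $t_i=t>0$ for odd $i$ and $t_i=0$ for even $i$. At $t=0$ both reduce to the model of Ref.~\cite{aa}, with critical fields $D$ and $D+2J$.

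Let $e(m)$ be the lowest energy per site at magnetization $m$ as $L\to\infty$. Cutting a bond changes $H$ by a bounded operator, so this limit exists and is even, continuous and convex. The magnetization curve minimizes $e(m)-hm$. Thus a plateau below saturation is a corner of $e$, and a jump is an interval on which $e$ is linear. By symmetry we consider $m\ge0$.

Our method is a transfer matrix in imaginary time for the height representation of the chain~\cite{dnr}. In the sector $\sum_iS_i^z=N$ write $S_i^z=\phi_i-\phi_{i-1}$, where
\[
\phi_i\in\mathbb Z,\qquad |\phi_i-\phi_{i-1}|\le1,\qquad \phi_{i+L}=\phi_i+N .
\]
The diagonal part of $H$ becomes
\begin{equation}
U(\phi)=\sum_{i=1}^L\left[(D-J)(\phi_i-\phi_{i-1})^2+\frac J2(\phi_{i+1}-\phi_{i-1})^2\right].
\label{U}
\end{equation}
Rotate every second spin by $\pi$ about the $z$ axis. The transverse term then changes $\phi_i$ by $\pm1$ with matrix element $-t_i$, which for spin 1 does not depend on the configuration. For a time step $\delta<1/t$ define
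\begin{equation}
V(\phi,\tilde\phi)=e^{-\delta U(\phi)}\prod_{i=1}^L k_i(\phi_i-\tilde\phi_i),
\end{equation}
where $k_i(0)=1$, $k_i(\pm1)=\delta t_i$, and $k_i=0$ otherwise. On functions of the spins, $V=1-\delta H+O(\delta^2)$.

A \emph{history} is a sequence of height configurations at times $\tau=0,\delta,\dots,\beta$, with free ends. Its weight has a factor $e^{-\delta U}$ for each row and a factor $\prod_ik_i$ for each step. Join the site $(i,\tau)$ of the cylinder to $(i\pm1,\tau)$, $(i\pm2,\tau)$ and $(i,\tau\pm\delta)$. The weight, including the constraint on the increments, is a product over the edges $rs$ of factors $W_{rs}(\phi_r-\phi_s)$. Since $D\ge J$, every $W_{rs}$ is log-concave and supported on an interval.

We compare two histories $\phi,\phi'$ by Sheffield's cluster swapping~\cite{sheffield}, which we recall. Put $A=\max(\phi,\phi')$ and $B=\min(\phi,\phi')$. Where $A>B$, let $\sigma$ be the sign of $\phi'-\phi$. If $A=B$ at an end of an edge, the product of the two edge factors does not depend on $\sigma$. Otherwise it equals
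\[
W^{=}=W_{rs}(A_r-A_s)W_{rs}(B_r-B_s)\quad\text{or}\quad W^{\ne}=W_{rs}(A_r-B_s)W_{rs}(B_r-A_s),
\]
according as $\sigma_r=\sigma_s$ or not. Log-concavity gives $W^{\ne}\le W^{=}$. Write the factor as $W^{\ne}+(W^{=}-W^{\ne})\mathbf 1[\sigma_r=\sigma_s]$, expand the product, and call an edge \emph{open} when the second term is chosen. \emph{Clusters} are the components of $\{A>B\}$ under open edges. We obtain two properties.

(S1) Given $A$, $B$ and the open edges, $\sigma$ is constant on each cluster, and all choices of the cluster signs have the same weight.

(S2) Given the histories, edges with $\sigma_r=\sigma_s$ are open independently, with probability $1-W^{\ne}/W^{=}$. For an edge from $(i,\tau)$ to $(i+2,\tau)$ this is $1-e^{-\delta J(A_r-B_r)(A_s-B_s)}\ge1-e^{-\delta J}$.

We now give the results, starting with the uniform chain. Let $\|x\|$ be the distance from the real number $x$ to the nearest integer.

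\medskip
\noindent\textbf{Theorem 1.} \emph{For the uniform chain with $D\ge J>0$ and any $t>0$, the function $e$ is continuously differentiable on each interval $1/(q+1)<m<1/q$, $q=1,2,\dots$. There, in the sense of distributions,}
\begin{equation}
0\le e''(m)\le\frac{C\,t}{\left(m\,\|1/m\|\right)^{4}}
\label{main}
\end{equation}
\emph{with an absolute constant $C$. Hence a plateau can occur only at $m=0$ or $m=1/q$.}
\medskip

Equation~(\ref{main}) is a lower bound on the susceptibility $1/e''$ which does not involve $J$ or $D$. The closest earlier result is Sheffield's theorem~\cite{sheffield} that, for convex nearest-neighbor interactions on the square lattice, smooth phases have integer slope. (See also Ref.~\cite{dl} on the differentiability of the surface tension.) That theorem relies on planarity, which the $J$ term of Eq.~(\ref{U}) destroys. Our substitute for planarity is a comparison of one history with a \emph{sideways} translate of the other.

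\emph{Proof. Step 1: two sets that cannot cross.} Let $(T\phi)_i=\phi_{i+1}$. For two histories put
\[
P_+=\{\phi'>\phi\},\qquad P_-=\{\phi'<T\phi\}.
\]
If $(i,\tau)\in P_+$, then in that row $\phi'_i\ge\phi_i+1\ge\phi_{i+1}$ and $\phi'_{i-1}\ge\phi'_i-1\ge\phi_i$. So neither $(i,\tau)$ nor $(i-1,\tau)$ lies in $P_-$.

Draw $P_+$ with all its internal edges as straight segments. Draw $P_-$ in the same way, shifted to the right by $1/2$. We have just shown that two vertices of different drawings in one row are never at distance $1/2$. Horizontal edges have length at most 2, so none of them contains a vertex of the other drawing. Vertical edges of the two drawings lie on different lines. The drawings are therefore disjoint.

Call a set of sites \emph{narrow} if its part in the row $\tau=0$ lies in an arc of length $L/2$, and \emph{wide} otherwise. Two disjoint connected sets on the cylinder cannot meet its bottom circle in four alternating points, so they meet it within disjoint arcs. Consequently $P_+$ and $P_-$ cannot both have a wide connected component.

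\emph{Step 2: a lower bound on fluctuations.} Fix a rational $m\in(0,1)$ with $d=\|1/m\|>0$, and let $N=mL$ be a large integer. With $\omega=e^{2\pi\mathrm i/N}$ define
\[
X(\phi)=\frac1N\sum_{i=1}^L\phi_i,\qquad Y_k(\phi)=\frac{1}{N(\omega^k-1)}\sum_{i=1}^L\omega^{k\phi_i},
\]
and regard $Y=(Y_1,Y_2)$ as a vector in $\mathbb R^4$. Then $|Y|\le L$, and
\begin{equation}
X(T\phi)=X(\phi)+1,\quad Y(T\phi)=Y(\phi),\quad X(\phi+1)=X(\phi)+\frac1m,\quad Y(\phi+1)=\mathcal RY(\phi),
\label{sym}
\end{equation}
where $\mathcal R=\mathrm{diag}(\omega,\omega^2)$.

Let $\psi>0$ be the normalized ground state of the sector, which is unique by the Perron-Frobenius theorem. For $\Lambda\in\mathbb R^4$, let $\nu_\Lambda$ be the probability measure proportional to $\psi\,e^{\Lambda\cdot Y}$ on heights modulo $\phi\to\phi+N$. Note that $\psi$ enters to the first power. Write $\mathrm{Var}_\Lambda Y$ for the sum of the variances of the four components. Call $\phi$ \emph{flat} if all the numbers $\eta_i=\phi_i-mi$ are within $N/100$ of their average. We claim that
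\begin{equation}
\frac14\le\frac{1280}{d^2}\,\mathrm{Var}_\Lambda Y+2\nu_\Lambda(\text{not flat})\qquad\text{for }|\Lambda|\le\frac{m^2L}{32\pi^2}.
\label{var}
\end{equation}

Take independent $\phi,\phi'$ with law $\nu_\Lambda$. Put $x=X(\phi')-X(\phi)$, $y=Y(\phi')-Y(\phi)$ and $a=d/2$. Let $\pi_a$ be the probability that $\|x\|\ge a$. We show that $\pi_a$ lies between the two sides of Eq.~(\ref{var}).

The law of $\phi'+1$ is $\nu_{\mathcal R\Lambda}$. The sum of the two relative entropies of $\nu_\Lambda$ and $\nu_{\mathcal R\Lambda}$ is
\[
(\mathcal R-1)\Lambda\cdot(\mathcal R-1)\langle Y\rangle_\Lambda\le(4\pi/N)^2|\Lambda|L\le\tfrac12 .
\]
By Pinsker's inequality, their probabilities for any event differ by at most $1/2$. So $\|x+1/m\|<a$ has probability at least $1-\pi_a-1/2$. This event implies $\|x\|\ge a$, whence $\pi_a\ge1/4$.

For the upper bound, multiply the weight of each history by $e^{\Lambda\cdot Y}$, evaluated on its row $\tau=0$. The law of this row tends to $\nu_\Lambda$ as $\beta\to\infty$ and then $\delta\to0$. It is thus enough to prove the bound for histories, with $X$, $Y$ and flatness referring to the bottom row. The new factor is a product of one-site terms, so (S1) still holds. By Eq.~(\ref{sym}) the weight is still invariant under $T$.

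Let $\mathbf M$ be the product weight on pairs of histories, modulo a common shift by $N$. This infinite measure is invariant under $T$ acting on either history. Normalize it so that $\{0\le x<1\}$ has mass one. On each set $\{k\le x<k+1\}$, $k\in\mathbb Z$, the quantities $\|x\|$, $y$ and flatness then have the same joint law as for two independent samples.

Let $\mathcal A$ be the event that both histories are flat, $a\le x\le1$, and $P_+$ has no wide component. The map $(\phi,\phi')\mapsto(\phi',T\phi)$ preserves $\mathbf M$ and flatness, sends $x$ to $1-x$, and turns $P_-$ into $P_+$. Applying Step 1 on $\{a\le x\le1-a\}$ gives
\begin{equation}
\pi_a\le2\mathbf M(\mathcal A)+2\,\mathrm{Prob}(\phi\text{ not flat}).
\label{pia}
\end{equation}

In terms of the clusters $\mathcal C$ we have $x=\sum\sigma_{\mathcal C}x_{\mathcal C}$ and $y=\sum\sigma_{\mathcal C}y_{\mathcal C}$, where
\[
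x_{\mathcal C}=\frac1N\sum_{(i,0)\in\mathcal C}(A_i-B_i),\qquad y_{\mathcal C}=\frac1N\sum_{(i,0)\in\mathcal C}\ \sum_{l=B_i}^{A_i-1}(\omega^l,\omega^{2l}).
\]
Condition on $A$, $B$, the open edges and the signs of the wide clusters. Let $\mathbb E$ be the average over the remaining signs, which are independent and uniform by (S1). Suppose that $\mathcal A$ is still possible. Then all wide clusters are negative, and $A_i,B_i$ stay within $N/100+1$ of one line of slope $m$.

For a narrow cluster, the angles $2\pi l/N$ in $y_{\mathcal C}$ therefore lie within $0.54\pi$ of a common angle. Since $\cos\theta-\frac12\cos2\theta\ge\frac13$ for $|\theta|\le0.54\pi$, we get $\frac{\sqrt5}{2}|y_{\mathcal C}|\ge\frac13x_{\mathcal C}$, and so $|y_{\mathcal C}|\ge x_{\mathcal C}/4$. Put $b=\sum_{\rm wide}x_{\mathcal C}$ and $s^2=\sum_{\rm narrow}x_{\mathcal C}^2$. Then $x$ has mean $-b\le0$ and variance $s^2$, and $\mathbb E|y|^2\ge s^2/16$.

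An affine function $f$ of independent signs satisfies $\mathbb Ef^4\le3(\mathbb Ef^2)^2$. Hence $\mathbb E(x^2|y|^2)\le3\,\mathbb Ex^2\,\mathbb E|y|^2$, and
\[
\mathbb E\frac{|y|^2}{1+x^2}\ge\frac{(\mathbb E|y|^2)^2}{\mathbb E[(1+x^2)|y|^2]}\ge\frac{s^2/16}{1+3b^2+3s^2}\ge\frac{a^2}{16}\,\frac{s^2}{s^2+(a+b)^2}\ge\frac{a^2}{16}\,\mathbb E\mathbf 1_{\mathcal A}.
\]
The first inequality is Cauchy-Schwarz, the third uses $3a^2\le1$, and the last is Cantelli's inequality for $\{x\ge a\}$. The resulting bound is trivial when $\mathcal A$ is impossible. We integrate it against $\mathbf M$, using $\sum_{k\in\mathbb Z}[1+(x+k)^2]^{-1}\le5$ and the mean value $2\mathrm{Var}_\Lambda Y$ of $|y|^2$. This gives $\mathbf M(\mathcal A)\le160a^{-2}\mathrm{Var}_\Lambda Y$, which with Eq.~(\ref{pia}) proves Eq.~(\ref{var}).

\emph{Step 3: curvature of $e$ suppresses fluctuations.} This step is an estimate of Agmon type~\cite{agmon}. For small $\epsilon>0$ define $\kappa$ by
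\[
e(m+\epsilon)+e(m-\epsilon)-2e(m)=2\kappa\epsilon^2 .
\]
We want an upper bound on $\kappa$ and may assume $\kappa>0$. With $h_0=[e(m+\epsilon)-e(m-\epsilon)]/2\epsilon$, convexity gives
\begin{equation}
e(m+z)-e(m)-h_0z\ge\kappa\epsilon|z|-2\kappa\epsilon^2\qquad\text{whenever }|m+z|\le1.
\label{cone}
\end{equation}

An open segment with $\ell$ sites and magnetization $Q$ has energy at least $\ell e(Q/\ell)-O(1)$, as one sees by tiling a long ring with copies of it. Cut our ring after the sites $i$ and $j$. The two segments have excess magnetizations $\pm(\eta_j-\eta_i)$, so Eq.~(\ref{cone}) yields the operator inequality
\[
H\ge Le(m)+2\kappa\epsilon|\eta_i-\eta_j|-2\kappa\epsilon^2L-O(1).
\]
Let $\rho=\min_cL^{-1}\sum_i|\eta_i-c|$, which is a function of the spins. Average over $i$ and $j$, and recall that the ground state energy is $E=Le(m)+o(L)$. For large $L$ we obtain
\begin{equation}
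H-E\ge2\kappa\epsilon\rho-3\kappa\epsilon^2L .
\label{op}
\end{equation}

Put $f=e^{\lambda\rho}\psi$ with $0\le\lambda\le L$. A hop changes $\rho$ by at most $1/L$, and a spin configuration allows at most $2L$ hops. From $H\psi=E\psi$, summing over ordered pairs $\mathsf s,\mathsf s'$ of spin configurations related by a hop,
\[
\langle f,(H-E)f\rangle=t\sum_{\mathsf s,\mathsf s'}f(\mathsf s)f(\mathsf s')\left[\cosh\lambda\big(\rho(\mathsf s)-\rho(\mathsf s')\big)-1\right]\le\frac{2t\lambda^2}{L}\langle f,f\rangle .
\]
Let $\lambda_0=\epsilon L\sqrt{\kappa/t}$. Since $\kappa\epsilon^2\to0$ as $\epsilon\to0$, we can make $\lambda_0/L$ as small as needed. For $\lambda\le2\lambda_0$, Eq.~(\ref{op}) now gives
\[
\frac{d}{d\lambda}\ln\langle f,f\rangle^{1/2}=\frac{\langle f,\rho f\rangle}{\langle f,f\rangle}\le\frac32\epsilon L+\frac{t\lambda^2}{\kappa\epsilon L}\le6\epsilon L .
\]
Moreover $\sum f\le3^{L/2}\langle f,f\rangle^{1/2}$ and $\sum\psi\ge1$. Hence, with $\langle\cdot\rangle_0$ the average under $\nu_0$,
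\begin{equation}
\ln\langle e^{\lambda\rho}\rangle_0\le6\lambda\epsilon L+L\qquad(0\le\lambda\le2\lambda_0).
\label{mgf}
\end{equation}

\emph{Step 4: comparison of the two bounds.} For every real $c$ we have $\sum_ie^{2\pi\mathrm ik(mi+c)/N}=0$. Subtracting this from the sum in $Y_k$ shows that $|Y|\le2\rho/m$ for large $N$. Thus $|\Lambda\cdot Y|\le\lambda_0\rho$ on the ball $|\Lambda|\le R=m\lambda_0/2$. For small $\epsilon$ this ball lies in the range of Eq.~(\ref{var}).

Let $\Gamma(\Lambda)=\ln\langle e^{\Lambda\cdot Y}\rangle_0$. By Eq.~(\ref{sym}), $\langle Y\rangle_0=0$, so $\Gamma\ge0$. Since $|\eta_{i+1}-\eta_i|\le2$, a configuration that is not flat has $\rho\ge c_0m^2L$, with an absolute $c_0>0$. By Eq.~(\ref{mgf}), on the whole ball,
\[
\nu_\Lambda(\text{not flat})\le e^{-\lambda_0c_0m^2L}\langle e^{2\lambda_0\rho}\rangle_0\le\exp\left[-\lambda_0L(c_0m^2-12\epsilon)+L\right].
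\]
For fixed $\epsilon<c_0m^2/12$ this tends to zero as $L\to\infty$, because $\lambda_0$ is proportional to $L$.

The Laplacian of $\Gamma$ is $\mathrm{Var}_\Lambda Y$. By Eq.~(\ref{var}), for large $L$ it is at least $c_1d^2$ on the ball, with $c_1=1/10240$. The maximum principle for $\Gamma-c_1d^2|\Lambda|^2/8$ and Eq.~(\ref{mgf}) give
\[
\frac{c_1d^2R^2}{8}\le\max_{|\Lambda|=R}\Gamma\le6\lambda_0\epsilon L+L .
\]
Dividing by $L^2$ and letting $L\to\infty$, we find $\sqrt{\kappa/t}\le192/(c_1m^2d^2)$.

The smallness required of $\epsilon$ is uniform for $m$ in a compact subset of $(1/(q+1),1/q)$. So the bound on the second difference extends to irrational $m$ by continuity. Letting $\epsilon\to0$ proves Eq.~(\ref{main}), and in particular $e'$ is locally Lipschitz. \hfill$\square$

\medskip
The proof used translation by one site. When only translation by two sites is a symmetry, the plateaus can be dense.

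\medskip
\noindent\textbf{Theorem 2.} \emph{For the alternating chain with $D\ge J>0$ and any $t>0$ the following hold.}

(a) \emph{There is a plateau at every rational $m\in[0,1/2]$, and no jump in this range.}

(b) \emph{The plateaus with $m>1/2$ are exactly $m=(q+1)/2q$, $q=1,2,\dots$. Successive ones are joined by jumps.}

(c) \emph{If $t\ge J$, the staircase is complete: the fields at which $m$ is irrational form a set of Hausdorff dimension zero. In particular there are no other plateaus.}
\medskip

The case $t=J$ of part (c) is a chain of Heisenberg dimers coupled by Ising bonds of the same strength.

\emph{Proof. Step 1: the lowest sectors.} Let $L=2n$. The even heights $u_j=\phi_{2j}$ do not move, and $M_j=u_{j+1}-u_j$ is the conserved magnetization of dimer $j$. The odd height $v_j=\phi_{2j+1}$ takes the $3-|M_j|$ values from $\max(u_j,u_{j+1})-1$ to $\min(u_j,u_{j+1})+1$. Let $\mathcal E(u)$ be the lowest energy in the sector $u$, and let $\mathcal Z(u)$ be the total weight of its histories. Then $-\beta^{-1}\ln\mathcal Z(u)\to\mathcal E(u)$ as $\delta\to0$ and then $\beta\to\infty$.

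Write $\vee$ and $\wedge$ for the pointwise maximum and minimum. The products $\mathcal Z(u)\mathcal Z(u')$ and $\mathcal Z(u\wedge u')\mathcal Z(u\vee u')$ are sums over the same data $A$, $B$ and open edges. In the second, each cluster that meets an even column must be positive. In the first, it must have the sign of $u'-u$ on every even column that it meets. By (S1),
\begin{equation}
\frac{\mathcal Z(u)\mathcal Z(u')}{\mathcal Z(u\wedge u')\mathcal Z(u\vee u')}=\mathrm{Prob}\big(\text{no cluster meets both }\{u'>u\}\text{ and }\{u'<u\}\big),
\label{ratio}
\end{equation}
where the probability refers to a lower history in the sector $u\wedge u'$ and an upper one in $u\vee u'$. In particular,
\begin{equation}
\mathcal E(u)+\mathcal E(u')\ge\mathcal E(u\wedge u')+\mathcal E(u\vee u').
\label{sub}
\end{equation}

We can now use the ordering argument of Aubry-Mather theory~\cite{aubry}. Let $\alpha=N/n=2m=p/q$ in lowest terms. By Eq.~(\ref{sub}) the minimizers of $\mathcal E$ are closed under $\wedge$, so there is a least minimizer $u$ with $u_j\ge\alpha j$ for all $j$. For each integer $l$, the sequence $u_{j-l}+\lceil\alpha l\rceil$ is another such minimizer. Hence $u_j-u_{j-l}<\alpha l+1$. The numbers $u_j-\alpha j$ thus differ by less than one, which means that $u$ is one of the sequences
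\[
w^k_j=\lfloor\alpha j+k/q\rfloor,\qquad k\in\mathbb Z .
\]
These are translates of one another, so all of them are minimizers.

\emph{Step 2: a strict inequality.} Suppose that $0\le\alpha\le1$, or that $\alpha=1+1/q$ with $q\ge2$. The sequence $w^1$ is obtained from $w=w^0$ by raising $K=n/q$ \emph{marked} heights, spaced $q$ apart, by one unit. Take $K\ge3$, and let $\Delta_l$ be the change of $\mathcal E$ when only $l$ consecutive marked heights are raised. Then $\Delta_0=\Delta_K=0$. Equation~(\ref{sub}), applied to two blocks shifted by $q$, gives $2\Delta_l\ge\Delta_{l-1}+\Delta_{l+1}$. We claim that
\begin{equation}
2\Delta_1-\Delta_0-\Delta_2\ge c>0,
\label{strict}
\end{equation}
with $c$ independent of $n$.

Apply Eq.~(\ref{ratio}) with lower sector $w$, and with the marked heights $j$ and $k=j+q$ raised in the upper sector. It suffices to show that in each unit interval of time the columns $2j$ and $2k$ are joined with conditional probability at least $c'>0$, uniformly in small $\delta$ and in what happens outside this interval. The probability in Eq.~(\ref{ratio}) then decays exponentially in $\beta$, which gives Eq.~(\ref{strict}). For $q=1$ the required bound follows directly from (S2).

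For $q\ge2$, consider the event that throughout the middle third of the interval, $v_j,\dots,v_{k-1}$ take their largest allowed values in the upper history and their smallest in the lower one. Condition on all other heights and on the values at both ends of the interval. Each of these $2q$ lines needs at most two hops in the first third and two in the last. The diagonal terms that involve the lines contribute a factor bounded above and below. So the event has conditional probability at least a positive constant depending only on $q,J,D,t$.

On this event the upper history is strictly higher at all $q$ odd sites. Indeed, the interior dimers have the same $M\in\{0,1\}$ in both sectors, and hence at least two states. In the lower sector the first dimer has $M=\lceil\alpha\rceil\ge1$, so the upper value of $v_j$ is $w_j+2$, whereas the lower value is at most $w_j+1$. In the last dimer the lower value of $v_{k-1}$ is $w_k-1$, whereas the upper value is at least $w_k$.

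The same values give $W^{\ne}=0$ on the edges from these two end sites to the columns $2j$ and $2k$, because a height difference of 2 would occur. These edges are open. By (S2), each of the $q-1$ pairs of successive odd columns is joined during the middle third with probability at least $1-e^{-J/4}$, independently. A vertical edge in these columns is closed with probability at most $(\delta t)^2$, so all $O(q/\delta)$ of them are open with probability tending to one. This proves Eq.~(\ref{strict}).

Concavity of $\Delta_l$ and Eq.~(\ref{strict}) imply
\begin{equation}
\Delta_l\ge c\,(1-l/K)\qquad(1\le l\le K).
\label{delta}
\end{equation}

\emph{Step 3: corners of $e$.} Take a small rational $\epsilon>0$, and $n$ such that $n/2q$ and $\epsilon n/2$ are integers. Put
\[
u_j=\lfloor\alpha j+\theta_j\rfloor,\qquad\theta_j=\epsilon\,\mathrm{dist}(j,n\mathbb Z).
\]
The two halves of $u$ close up into minimizers of slopes $\alpha\pm\epsilon$, at a bounded cost. Therefore
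\[
\mathcal E(u)-\mathcal E(w^0)=n\left[e(m+\epsilon/2)+e(m-\epsilon/2)-2e(m)\right]+o(n).
\]
On the other hand, apply Eq.~(\ref{sub}) to $u\wedge w^{k+1}$ and $w^k$, and sum over $k\ge0$:
\[
\mathcal E(u)-\mathcal E(w^0)\ge\sum_{k\ge0}\left[\mathcal E\big((u\wedge w^{k+1})\vee w^k\big)-\mathcal E(w^k)\right].
\]
The sequence in the $k$th term equals $w^{k+1}$ on the arc $\{\theta_j\ge(k+1)/q\}$ and $w^k$ elsewhere. By translation invariance the term is one of the numbers $\Delta_l\ge0$. The arcs shrink in steps of $2/(q\epsilon)$, so $q\epsilon n/4-O(1)$ of them have $1\le l\le K/2$. By Eq.~(\ref{delta}),
\[
e(m+\epsilon/2)+e(m-\epsilon/2)-2e(m)\ge cq\epsilon/8 .
\]
Thus $e$ has a corner at $m$. The corners are dense in $[0,1/2]$, so $e$ is linear on no subinterval. This proves (a) and the existence of the plateaus in (b), where $q=1$ is saturation.

Now let $1+1/(q+1)\le\alpha\le1+1/q$ for some integer $q\ge1$. A minimizer $\lfloor\alpha j\rfloor$ has $M_j\in\{1,2\}$, and successive dimers with $M_j=2$ are $q$ or $q+1$ apart. Such a dimer has only one state, so it separates the chain into independent pieces. The energy is linear in the numbers of pieces of the two lengths, and these numbers are linear in $n$ and $N$. Hence $e$ is linear on this interval, which completes (b).

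\emph{Step 4: decay of influence for $t\ge J$.} Consider sectors with all $M_j\in\{0,1\}$, and replace $J$ on the Ising bonds by $g\in[0,J]$. We pass to continuous time, measure $v_j$ from $u_j$, and fix $v_j=0$ at times $0$ and $\beta$. Given its neighbors, the line $v=v_j(\tau)$ hops with amplitude $t$ in a potential $U_\tau(v)$. Up to a constant,
\[
U_\tau(v)=-b(\tau)v\ \text{ on }\{0,1\}\quad(M_j=1),\qquad U_\tau(v)=(2D-J)v^2-b(\tau)v\ \text{ on }\{0,\pm1\}\quad(M_j=0),
\]
where $b=g(S^z_{2j+3}-S^z_{2j})$ and $|b|\le2J$.

Let $f_\tau(v)$ be the weight of the paths from $(v,\tau)$ to the final time. The line is a birth-and-death process with rates $tf_\tau(v\pm1)/f_\tau(v)$. Suppose that its drift drops by at least $\gamma$ from each state to the next. Two copies that merge on meeting stay ordered, and their mean distance decays at rate at least $\gamma$. Consequently
\[
\int\big|\mathrm{Cov}\big(v(\tau),v(\tau')\big)\big|\,d\tau'\le\chi:=\frac2\gamma\sup_\tau\mathrm{Var}\,v(\tau).
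\]
For two states we can take $\gamma=2t$, and $\mathrm{Var}\,v\le1/4$. So $2J\chi\le1/2$.

For three states put $\xi=J/t\le1$, $\zeta=1/(2+\xi)$, $p_\pm=f_\tau(\pm1)/f_\tau(0)$, $\Sigma=p_++p_-$ and $\Pi=p_+p_-$. In reversed time, $\dot p_\pm=t-tp_\pm\Sigma-U_\tau(\pm1)p_\pm$. Since $U_\tau(\pm1)\ge-J$ and $U_\tau(1)+U_\tau(-1)\ge2J$,
\[
\dot\Sigma\le t(2-\Sigma)(1+\Sigma),\qquad\dot\Pi\le t\left[\Sigma(1-2\Pi)-2\xi\Pi\right].
\]
Both start from zero, so $\Sigma\le2$ and then $\Pi\le\zeta$ at all times. The two drops of the drift are
\[
t\left[(1-\Pi)/p_\pm+p_\pm\right]\ge2t\sqrt{1-\zeta}=:\gamma .
\]

The bound on $\Pi$ also holds for the paths coming from time $0$. So the law of $v(\tau)$ is proportional to $(\mu_-,1,\mu_+)$ with $\mu_+\mu_-\le\zeta^2$. With $\mu=\mu_++\mu_-$,
\[
\mathrm{Var}\,v=\frac{\mu+4\mu_+\mu_-}{(1+\mu)^2}\le\frac{\mu+\min(\mu^2,4\zeta^2)}{(1+\mu)^2}\le\frac{2\zeta}{1+2\zeta},
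\]
since for $\zeta\ge1/3$ the middle expression is largest at $\mu=2\zeta$. Altogether,
\begin{equation}
2J\chi\le\frac{4\xi}{4+\xi}\sqrt{\frac{2+\xi}{1+\xi}}\le\vartheta:=\sqrt{\frac{24}{25}}<1 .
\label{dob}
\end{equation}

Give lines the distance $\int|v-v'|\,d\tau$. By Holley's inequality~\cite{holley}, the law of a line increases stochastically with $b$. For $b\le b'$ the Wasserstein distance between the two laws is therefore the change of $\int\langle v\rangle\,d\tau$. By linear response and Eq.~(\ref{dob}), this is at most $(\vartheta/2J)\int|b'-b|\,d\tau$. The same bound for unordered fields follows by passing through $b\vee b'$. Thus each of the two neighbors influences a line with coefficient at most $\vartheta/2$.

We use Dobrushin's comparison theorem~\cite{dobrushin} in the following form. If the influence coefficients of the nearest neighbors sum to at most $\vartheta<1$, then two measures with the same conditional laws within distance $r$ of a site can be coupled so that, at this site and its neighbors, the mean distance is $O(\vartheta^r)$ times the diameter of the state space. Here the diameter is $2\beta$. Dividing by $\beta$ and letting $\beta\to\infty$, we see that $M_{j-r},\dots,M_{j+r}$ determine the ground state value $\langle S^z_{2j}S^z_{2j+1}\rangle_g$ up to $O(\vartheta^r)$, uniformly in $g$ and $n$.

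\emph{Step 5: completeness.} By the Hellmann-Feynman theorem, $\mathcal E(u)$ is the sum over $j$ of the energy of the isolated dimer $j$ and $\int_0^J\langle S^z_{2j}S^z_{2j+1}\rangle_g\,dg$. By Step 4, each summand is within $O(\vartheta^r)$ of a function $F_r(M_{j-r},\dots,M_{j+r})$, and $F_r-F_{r-1}=O(\vartheta^r)$. Step 1 and continuity then give, for $0\le\alpha\le1$,
\[
2e(\alpha/2)=\lim_{r\to\infty}e_r(\alpha),\qquad e_r(\alpha)=\int_0^1F_r(M_{-r},\dots,M_r)\,d\theta,
\]
where $M_j=\lfloor\alpha(j+1)+\theta\rfloor-\lfloor\alpha j+\theta\rfloor$.

The integrand is constant on the arcs cut out by the $2r+2$ points $-\alpha j$ modulo 1, $-r\le j\le r+1$. Let $\alpha$ move between two consecutive fractions of denominator at most $2r+1$. The points do not collide, each arc keeps its word $M_{-r},\dots,M_r$, and its length is linear in $\alpha$ with slope at most $2r+1$ in absolute value. Hence $e_r$ is continuous, and is linear on each of $O(r^2)$ intervals with rational ends. Also $e_r-e_{r-1}$ has Lipschitz constant $O(r^2\vartheta^r)$.

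Summing over the higher orders, we find that the slope of $e$ varies by $O(r^2\vartheta^r)$ inside each of these intervals. So for every $r$, the fields that belong to irrational $m$ are covered by $O(r^2)$ intervals of length $O(r^2\vartheta^r)$. This proves (c). \hfill$\square$

\medskip
Three questions remain open. Theorem 1 is a necessary condition and does not decide whether the uniform chain ever has a plateau at $1/q$ with $q\ge3$. Completeness in Theorem 2 is proved only for $t\ge J$. Both theorems need $D\ge J$, since otherwise the first term of Eq.~(\ref{U}) is not convex.

In conclusion, the validity of the Ising count of $2S+1$ plateaus depends on where the transverse exchange acts. If it acts on all bonds, then at any strength it creates no new plateau above half saturation, and below that it allows only unit fractions. If it acts on alternate bonds, an arbitrarily small amount replaces the first classical jump by a devil's staircase and the second by an infinite sequence of plateaus.

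\begin{thebibliography}{99}
\bibitem{haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{50}, 1153 (1983).
\bibitem{oya} M. Oshikawa, M. Yamanaka, and I. Affleck, Phys. Rev. Lett. \textbf{78}, 1984 (1997).
\bibitem{lsm} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) \textbf{16}, 407 (1961).
\bibitem{narumi} Y. Narumi et al., Physica B \textbf{246--247}, 509 (1998).
\bibitem{chen} X. Y. Chen, Q. Jiang, W. Z. Shen, and C. G. Zhong, J. Magn. Magn. Mater. \textbf{262}, 258 (2003).
\bibitem{aa} E. Ayd\i ner and C. Aky\"uz, arXiv:cond-mat/0501111.
\bibitem{higher} E. Ayd\i ner, C. Aky\"uz, M. G\"on\"ulol, and H. Polat, arXiv:cond-mat/0507177.
\bibitem{branco} F. Litaiff, J. R. de Sousa, and N. S. Branco, arXiv:0905.0505; M. A. Neto, J. R. de Sousa, and N. S. Branco, arXiv:1505.04209.
\bibitem{sb} P. Sengupta and C. D. Batista, Phys. Rev. Lett. \textbf{99}, 217205 (2007).
\bibitem{peters} D. Peters, I. P. McCulloch, and W. Selke, arXiv:1111.5547.
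\bibitem{sakai} T. Sakai, K. Okamoto, K. Okunishi, M. Hashimoto, T. Houda, R. Furuchi, and H. Nakano, arXiv:2311.07123.
\bibitem{bak} J. Hubbard, Phys. Rev. B \textbf{17}, 494 (1978); P. Bak and R. Bruinsma, Phys. Rev. Lett. \textbf{49}, 249 (1982).
\bibitem{fk} P. Lemberger, J. Phys. A \textbf{25}, 715 (1992); C. Micheletti, A. B. Harris, and J. M. Yeomans, J. Phys. A \textbf{30}, L711 (1997).
\bibitem{sr} J. Schulenburg and J. Richter, Phys. Rev. B \textbf{65}, 054420 (2002).
\bibitem{dnr} M. den Nijs and K. Rommelse, Phys. Rev. B \textbf{40}, 4709 (1989).
\bibitem{sheffield} S. Sheffield, \emph{Random Surfaces}, Ast\'erisque \textbf{304} (2005).
\bibitem{dl} T. Durand and P. Lammers, arXiv:2605.28473.
\bibitem{agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{aubry} S. Aubry and P. Y. Le Daeron, Physica D \textbf{8}, 381 (1983).
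\bibitem{holley} R. Holley, Commun. Math. Phys. \textbf{36}, 227 (1974).
\bibitem{dobrushin} R. L. Dobrushin, Theory Probab. Appl. \textbf{15}, 458 (1970); H. F\"ollmer, J. Funct. Anal. \textbf{46}, 387 (1982).
\end{thebibliography}

\end{document}
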